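\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\tsnr}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{{\sf R}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\sta}{\alpha_{*}}
\newcommand{\Ebmin}{\frac{E_b}{N_0}_{\min}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Corr}{Corollary}

\begin{document}

\title{The Impact of Fading Memory on the Energy Efficiency of Fixed-Rate Transmissions under QoS Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixed-rate transmission under statistical quality of service (QoS) constraints is studied without assuming that the fading is independent from frame to frame. For every stationary fading process, the minimum bit energy is characterized in the wideband and low-power regimes and is shown to be approached at zero spectral efficiency. The wideband slope in the wideband regime is determined for almost every value of the QoS exponent, and an example shows that exceptional values can occur.

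Explicit results are then obtained for Rayleigh fading with any number of diversity branches and an arbitrary Doppler spectral measure. Under any QoS constraint, only the absolutely continuous part of the spectrum contributes to the throughput. In the low-power regime, the minimum bit energy and the slope are found in closed form. The slope is positive if and only if the spectral density is square integrable, and hence it vanishes for Clarke's spectrum. The exact law that replaces the linear approximation is derived in all such cases. In the wideband regime, sharp asymptotics of the minimum bit energy are given for both loose and strict constraints.
\end{abstract}

\section{Introduction}

A transmitter that does not know the fading has to choose its rate in advance, and it loses the frames in which the channel is too weak. If the traffic is delay sensitive, the pattern of these losses matters as much as their frequency, because a long run of lost frames fills the buffer. The energy needed to deliver a bit therefore depends on the memory of the channel.

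Verd\'u \cite{verdu} showed how to describe energy efficiency at low signal-to-noise ratio ($\tsnr$) by the minimum bit energy and the wideband slope. Wu and Negi \cite{wu} introduced the effective capacity, which measures throughput subject to an exponential bound on buffer overflow. The two ideas were combined for variable-rate transmission in \cite{gursoy}, and for fixed-rate transmission by Qiao, Gursoy and Velipasalar in \cite{qiao}. Theorems 1--3 of \cite{qiao} give the bit energy at zero spectral efficiency and the slope in the wideband and low-power regimes. They assume independent frames, a fading density, and a Taylor expansion of the optimal rate. In the low-power regime with a QoS constraint, that bit energy is shown there to be the minimum for Gamma distributions of integer order. Later work treated channel estimation \cite{qiao2} and hybrid ARQ \cite{li}.

Channel memory has been considered in several special forms. Wu and Negi \cite{wu} related the effective capacity to the Doppler spectrum when the service rate is taken to be proportional to the channel gain. Liu \emph{et al.} \cite{liu} modeled the ON-OFF process as a Markov chain, and Soret \emph{et al.} \cite{soret} studied adaptive rates over correlated Rayleigh channels. Ozmen and Gursoy \cite{ozmen} found the minimum bit energy and the slope of variable-rate transmission when the fading is correlated inside blocks that are mutually independent. For fixed-rate transmission over a general correlated channel, the service process is a discontinuous function of the fading and is not Markov. To our knowledge, neither quantity has been determined in this case.

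In this paper, we remove the independence and regularity assumptions of \cite{qiao}, keeping perfect channel knowledge at the receiver. Theorems \ref{th:wb} and \ref{th:lp} apply to every stationary fading process. Theorems \ref{th:wbg} and \ref{th:lpg} apply to the integer Gamma distributions of \cite{qiao}, generated by Gaussian branches with an arbitrary Doppler spectrum. For a single Rayleigh branch in the low-power regime, our main result reads
\[
\Ebmin=\frac{e\ln 2}{\gamma},\qquad \mathcal S_0=\frac{2}{e+\beta V},
\]
where $\gamma$ is the fraction of the fading power in the absolutely continuous part of the spectrum, $\beta$ is the normalized QoS exponent, and $V\le\infty$ is an explicit series in the correlation coefficients. Independent frames correspond to $\gamma=1$ and $V=e-1$. When $V=\infty$, we also find the exact rate at which the minimum is approached.

The available limit theorems do not cover this generality. The large deviation principle of Donsker and Varadhan \cite{dv} and the moderate deviation principle for general nonlinear functionals of Djellout, Guillin and Wu \cite{dgw} require a continuous spectral density, and the latter also requires a smooth functional. The closest probabilistic result is due to Feldheim, Feldheim and Mukherjee \cite{ffm}. They proved that the exponent of the probability that a stationary Gaussian process stays in an interval $[-a,a]$ does not depend on the singular part of the spectrum. Lemma \ref{lem:sing} below is the analogue for occupation times. Our main technical step is Lemma \ref{lem:small}.

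Section \ref{sec:model} describes the channel, and Section \ref{sec:prelim} collects the definitions and tools. The wideband regime is treated in Section \ref{sec:wb} and the low-power regime in Section \ref{sec:lp}. Section \ref{sec:conc} states what remains open, and the longer proofs are in the Appendix.

\section{System Model}\label{sec:model}

The link is that of \cite{qiao}. It has bandwidth $B$, average power $\Pb$ and noise density $N_0$, so that $\tsnr=\Pb/(N_0B)$. Time is divided into frames of $T$ seconds. The power gain $z_k$ is constant during frame $k$ and is known only to the receiver. Buffered data are sent at a fixed rate of $r$ bits/s. Frame $k$ is ON if $r<B\log_2(1+\tsnr\,z_k)$, that is, if
\[
z_k>\alpha=\frac{2^{r/B}-1}{\tsnr}.
\]
An ON frame serves $rT$ bits. An OFF frame serves none, and its data are sent again. We write $X_k=1\{z_k>\alpha\}$ and $S_n(\alpha)=X_1+\dots+X_n$.

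In the \emph{general model}, $\{z_k\}$ is any stationary nonnegative sequence with $0<\E z_1<\infty$.

In the \emph{Gaussian model}, $z_k=\|h_k\|^2$ with $h_k\in\mathbb C^m$. The $m$ coordinates, or branches, are independent copies of a zero-mean, circularly symmetric, stationary Gaussian sequence of unit power. Thus $m=1$ is Rayleigh fading, and general $m$ is Nakagami-$m$ fading up to scaling. The spectral measure of a branch is an arbitrary probability measure on $[-\pi,\pi)$, which we decompose as
\[
\mu=\gamma f(\omega)\frac{d\omega}{2\pi}+\mu_s,\qquad 0\le\gamma\le1,\qquad \int f=1,
\]
with $\mu_s$ singular. Here and below, $\int$ without limits denotes the average over $[-\pi,\pi)$. We put
\[
\rho_k=\int f e^{ik\omega},\qquad I(x)=\int\ln(1+xf),\qquad W=\int 1\{f>0\}.
\]
Auxiliary Gaussian processes always have $m$ independent, identically distributed branches, and their spectra are specified per branch.

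\section{Preliminaries -- Effective Capacity and Gaussian Tools}\label{sec:prelim}

For $\alpha>0$ and $t\ge0$, define
\[
G_n(\alpha,t)=-\frac1n\ln\E e^{-tS_n(\alpha)},\qquad G(\alpha,t)=\liminf_{n\to\infty}G_n(\alpha,t).
\]
For a QoS exponent $\theta>0$, the effective capacity \cite{wu} is $G(\alpha,\theta Tr)/\theta$ bits per frame. The lower limit is the correct choice even when the limit does not exist. Indeed, with $a$ arriving bits per frame, the stationary queue length $Q$ is distributed as $\sup_{n\ge0}(an-rTS_n)$. Bounding $e^{\theta Q}$ by the sum of the corresponding terms, or from below by any one of them, shows that $\E e^{\theta Q}$ is finite if $\theta a<G(\alpha,\theta Tr)$ and infinite if $\theta a>G(\alpha,\theta Tr)$.

As a function of $t$, $G$ is concave, nondecreasing and $1$-Lipschitz, since every $G_n$ is. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
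0\le G(\alpha,t)\le tP\{z_1>\alpha\}.
\end{equation}
Let
\[
\beta=\frac{\theta TB}{\ln2},\qquad \delta=\beta\,\tsnr=\frac{\theta T\Pb}{N_0\ln 2},\qquad \ell(y)=\frac{\ln(1+y)}{y}.
\]
Then $\theta Tr=\delta\alpha\ell(\alpha\tsnr)$. After optimizing $r$, the spectral efficiency and the bit energy are
\begin{equation}\label{eq:phi}
\R_E=\frac{\Phi}{\beta\ln2},\qquad \frac{E_b}{N_0}=\frac{\delta\ln2}{\Phi},\qquad
\Phi=\sup_{\alpha>0}G\big(\alpha,\delta\alpha\ell(\alpha\tsnr)\big).
\end{equation}
We let $\tsnr\to0$, with $\delta$ fixed in the wideband regime and with $\beta$ fixed in the low-power regime. In both regimes $\Ebmin$ denotes the infimum of the bit energy, and the wideband slope of \cite{verdu} is
\[
\mathcal S_0=\lim_{\tsnr\to0}\frac{\R_E\ln2}{\frac{E_b}{N_0}\big/\Ebmin-1}.
\]
Finally, let
\[
F_a(\delta)=\sup_{0<\alpha\le a}G(\alpha,\delta\alpha),\qquad F(\delta)=\sup_{\alpha>0}G(\alpha,\delta\alpha).
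\]
Since $\ell$ is decreasing, splitting the supremum in \eqref{eq:phi} at any $a>0$ gives
\begin{equation}\label{eq:sandwich}
F_a\big(\delta\ell(a\tsnr)\big)\le\Phi\le\max\big\{F_a(\delta),\,F\big(\delta\ell(a\tsnr)\big)\big\}.
\end{equation}

We now turn to the Gaussian model. Call a function \emph{unimodal} if it is an integral, against a positive measure, of indicators of closed symmetric convex sets. Products of unimodal functions are unimodal. So is $\prod_k e^{-\psi(\|y_k\|^2)}$ whenever $\psi$ is nondecreasing and left-continuous. We use four known results.

\begin{itemize}
\item[(T1)] If $Y$ is a centered Gaussian vector and $A_1,A_2$ are unimodal, then $\E A_1(Y)A_2(Y)\ge\E A_1(Y)\,\E A_2(Y)$ (Royen \cite{royen}). Also, $\E A_1(Y+y)\le\E A_1(Y)$ for every $y$ (Anderson \cite{anderson}).
\item[(T2)] Let $v$ have $n\times n$ branch covariance matrix $K$, and let $g$ be the density of the absolutely continuous part of its spectrum. For $\lambda\ge0$, Szeg\H{o}'s theorem \cite[Ch.~2]{simon} gives
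\[
\E e^{-\lambda\sum_{k\le n}\|v_k\|^2}=\det(\Id+\lambda K)^{-m}=e^{-nm\int\ln(1+\lambda g)+o(n)}.
\]
\item[(T3)] If $v$ has an absolutely continuous spectrum with density $g\le q\int g$, then $\E\prod_k\varphi_k(v_k)\le\prod_k(\E\varphi_k(v_k)^q)^{1/q}$ for nonnegative measurable $\varphi_k$. This is \cite[Thm.~1(i)]{cdp}, since $K\le(q\int g)\Id$.
\item[(T4)] Let $v$ have unit power and correlation coefficients $c_k$. Let $\psi_j$ be the coefficients of a bounded function $\psi$ in the orthonormal Laguerre basis of the Gamma$(m)$ law. Then $\Cov(\psi(\|v_0\|^2),\psi(\|v_k\|^2))=\sum_{j\ge1}\psi_j^2|c_k|^{2j}$ (Kibble \cite{kibble}).
\end{itemize}

Let $\pi_j(a)=e^{-a}a^j/j!$ and $P_m(\alpha)=\sum_{j<m}\pi_j(\alpha)=P\{z_1>\alpha\}$. By \cite[Thm.~4 and its proof]{qiao}, $\alpha P_m(\alpha)$ has a unique maximizer $\sta$, and
\begin{equation}\label{eq:astar}
\sta\le m,\qquad p:=P_m(\sta)=m\,\pi_m(\sta).
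\end{equation}
For $m=1$, we have $\sta=1$ and $p=1/e$. Define
\begin{equation}\label{eq:V}
V=\sum_{j\ge1}w_j\sum_{k\in\mathbb Z}|\rho_k|^{2j},\qquad
w_j=\frac{\big[L^{(m)}_{j-1}(\sta)\big]^2}{j^2\binom{j+m-1}{j}},
\end{equation}
where $L_j^{(m)}$ is the generalized Laguerre polynomial. The derivative of $z^me^{-z}L^{(m)}_{j-1}(z)$ is $jz^{m-1}e^{-z}L_j^{(m-1)}(z)$. Hence the squared Laguerre coefficients of $1\{z>\sta\}$ are $p^2w_j$. By (T4), when $\gamma=1$,
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac1n\Var S_n(\sta)=\sum_k\Cov(X_0,X_k)=p^2V.
\end{equation}
We have $w_1=1/m$, $\sum_jw_j=(1-p)/p$ and $\sum_k|\rho_k|^2=\int f^2$. Therefore $V<\infty$ if and only if $f\in L^2$. The energy penalty will be expressed through
\begin{equation}\label{eq:Delta}
\Delta(x)=\begin{cases}mVx/2,& f\in L^2,\\ 1-I(x)/x,& f\notin L^2.\end{cases}
\end{equation}
In both cases $\Delta(x)\to0$ as $x\to0$, $\Delta$ is nondecreasing, and $\Delta(x)/x$ is nonincreasing. In particular, $\Delta(x')\sim\Delta(x)$ whenever $x'\sim x$. If $f\notin L^2$, then $\Delta(x)/x\to\infty$ as $x\to0$, by Fatou's lemma.

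\begin{Lem}\label{lem:sing}
In the Gaussian model, $G=\lim_nG_n=\inf_nG_n$. If $\gamma=0$, then $G\equiv0$. If $\gamma>0$, then $G(\alpha,t)=G^f(\alpha/\gamma,t)$, where $G^f$ belongs to the channel with spectral measure $f\,d\omega/2\pi$.
\end{Lem}

\emph{Proof:} See Appendix \ref{app:sing}.

Thus a channel with $\gamma>0$ has the same spectral efficiency as the channel with spectrum $f$ operated at power $\gamma\Pb$.

\begin{Lem}\label{lem:small}
In the Gaussian model with $\gamma=1$, as $t\to0$,
\[
G(\sta,t)\ge pt\big[1-(1+o(1))\,\Delta(pt/m)\big].
\]
\end{Lem}

\emph{Proof:} See Appendices \ref{app:notL2} and \ref{app:L2}.

\section{Energy Efficiency in the Wideband Regime}\label{sec:wb}

In this section, $\Pb$ is fixed and $B\to\infty$. We begin with the general model. By concavity in $t$, either $F(\delta)>0$ for all $\delta>0$, or $F\equiv0$ and the throughput is zero.

\begin{Thm}\label{th:wb}
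For every stationary fading process with $F\not\equiv0$, the bit energy is nonincreasing in $B$, and
\[
\Ebmin=\frac{\delta\ln2}{F(\delta)}.
\]
Let $\alpha_\delta=\inf\{a:F_a(\delta)=F(\delta)\}$ be the smallest optimal threshold. For almost every $\delta>0$, the wideband slope exists in $(0,\infty]$ and equals
\begin{equation}\label{eq:wbslope}
\mathcal S_0=\frac{2F(\delta)^2}{\delta^2\alpha_\delta F'(\delta)}.
\end{equation}
There is a stationary process for which the slope does not exist at some $\delta$.
\end{Thm}

\emph{Proof:} As $\tsnr$ decreases to zero, $\ell(\alpha\tsnr)$ increases to $1$. Hence $\Phi$ increases to $F(\delta)$, which proves the first claim.

By \eqref{eq:jensen}, $G(\alpha,\delta\alpha)\to0$ as $\alpha\to0$ or $\alpha\to\infty$, so $0<\alpha_\delta<\infty$. The functions $F$ and $F_a$ are monotone in $\delta$. Therefore, at almost every $\delta$, $F$ and all $F_a$ with $a$ rational are differentiable. Fix such a $\delta$.

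If $a>\alpha_\delta$ is rational, then $F-F_a$ is nonnegative and vanishes at $\delta$, so $F_a'(\delta)=F'(\delta)$. Since $\ell(y)=1-y/2+O(y^2)$, the left side of \eqref{eq:sandwich} gives
\[
\Phi\ge F(\delta)-\tfrac12a\delta F'(\delta)\tsnr+o(\tsnr).
\]
If $a<\alpha_\delta$, then $F_a(\delta)<F(\delta)$. For small $\tsnr$, the maximum in \eqref{eq:sandwich} is then its second entry, and the reverse inequality follows. Letting $a\to\alpha_\delta$ from both sides, we obtain
\[
\Phi=F(\delta)-\tfrac12\alpha_\delta\delta F'(\delta)\tsnr+o(\tsnr).
\]
Together with $\R_E\ln2\sim\tsnr\,F(\delta)/\delta$, this proves \eqref{eq:wbslope}. The example is in Appendix \ref{app:example}. \hfill$\square$

\emph{Remark:} For independent frames, $G(\alpha,\delta\alpha)=-\ln\xi$ with $\xi=1-P\{z_1>\alpha\}(1-e^{-\delta\alpha})$. Suppose that the distribution is continuous and that the maximizer is unique at a given $\delta$. Then $F_a=F$ near $\delta$ for $a>\alpha_\delta$, and the envelope theorem gives $F'(\delta)=\alpha_\delta P\{z_1>\alpha_\delta\}e^{-\delta\alpha_\delta}/\xi$. The proof therefore applies at this $\delta$, and \eqref{eq:wbslope} becomes the formula of \cite[Thm.~1]{qiao}.

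The next result shows how the minimum depends on the Doppler spectrum.

\begin{Thm}\label{th:wbg}
In the Gaussian model with $\gamma>0$, let
\[
E_0=\frac{\ln2}{\gamma\sta p},\qquad x=\frac{\gamma\sta p\,\delta}{m}.
\]
The minimum bit energy in the wideband regime has the following properties.
\begin{itemize}
\item[(a)] For every $\delta>0$, $\Ebmin\ge E_0\,x/I(x)$.
\item[(b)] As $\delta\to0$, $\Ebmin=E_0\big[1+(1+o(1))\Delta(x)\big]$.
\item[(c)] As $\delta\to\infty$, $\Ebmin\sim\dfrac{\delta\ln2}{mW\ln\delta}$.
\item[(d)] For every $\delta>0$, it is strictly larger than for independent frames, unless $\mu=d\omega/2\pi$.
\end{itemize}
\end{Thm}

\emph{Proof:} By Lemma \ref{lem:sing}, we may take $\gamma=1$ in (a)--(c). Let $K$ be the $n\times n$ covariance matrix of a branch.

(a) Tilt the law of $h_1,\dots,h_n$ by the weight $e^{-x\sum z_k}$, and write $\tilde\E$ for the new expectation. Each branch is now Gaussian with covariance $K(\Id+xK)^{-1}$. If $d_k$ is the $k$th diagonal entry of this matrix, then $z_k/d_k$ has the Gamma$(m)$ law. By the definition of $\sta$,
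\[
\tilde\E[\delta\alpha X_k]=\delta\alpha P_m(\alpha/d_k)\le\delta d_k\sta p=\tilde\E[xz_k].
\]
Jensen's inequality now gives
\[
\E e^{-\delta\alpha S_n}=\E e^{-x\sum z_k}\;\tilde\E e^{x\sum z_k-\delta\alpha S_n}\ge\E e^{-x\sum z_k}.
\]
By (T2), $F(\delta)\le mI(x)$, which is (a).

(b) We show that, as $\delta\to0$,
\begin{equation}\label{eq:both}
\text{both $G(\sta,\delta\sta)$ and $F(\delta)$ equal } mx\big[1-(1+o(1))\Delta(x)\big].
\end{equation}
Lemma \ref{lem:small} with $t=\delta\sta$ gives the lower bound for $G(\sta,\delta\sta)$, and $G(\sta,\delta\sta)\le F(\delta)$. It remains to bound $F$ from above. For $f\notin L^2$, this is (a).

Let $f\in L^2$. Fix $n$ and a compact neighborhood $U$ of $\sta$. Outside $U$, \eqref{eq:jensen} gives $G(\alpha,\delta\alpha)\le(1-c)mx$ for some $c>0$, so these thresholds do not matter for small $\delta$. Uniformly on $U$, Lemma \ref{lem:sing} and the cumulant expansion give
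\[
G(\alpha,\delta\alpha)\le G_n(\alpha,\delta\alpha)\le mx-\frac{\delta^2\alpha^2}{2n}\Var S_n(\alpha)+O(\delta^3).
\]
The variance is continuous in $\alpha$. Shrinking $U$ and then letting $n\to\infty$ in \eqref{eq:var}, we get
\[
\liminf_{\delta\to0}\frac{mx-F(\delta)}{\delta^2}\ge\frac{\sta^2p^2V}{2}.
\]
Since $mx\Delta(x)=\delta^2\sta^2p^2V/2$, this proves \eqref{eq:both}.

(c) We have $e^{-tX_k}\le e^{-t}+e^{1-z_k/\alpha}$. Expand the product of these bounds over subsets $A\subset\{1,\dots,n\}$, and let $K_A$ be the corresponding principal submatrix. Fischer's determinant inequality gives
\[
\det(\Id+K/\alpha)\le\det(\Id+K_A/\alpha)(1+1/\alpha)^{n-|A|}.
\]
It follows that
\begin{align*}
\E e^{-tS_n}&\le\sum_Ae^{|A|-t(n-|A|)}\det(\Id+K_A/\alpha)^{-m}\\
&\le\det(\Id+K/\alpha)^{-m}\big(e+e^{-t}(1+1/\alpha)^m\big)^n.
\end{align*}
Take $t=m\ln\delta$ and $\alpha=t/\delta$. For large $\delta$ we have $e^{-t}(1+1/\alpha)^m\le1$. Hence, by (T2) and (a),
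\[
mI\Big(\frac{\delta}{m\ln\delta}\Big)-\ln(1+e)\le F(\delta)\le mI(x).
\]
By dominated convergence, $I(y)/\ln y\to W$ as $y\to\infty$. Thus $F(\delta)\sim mW\ln\delta$.

(d) If $\mu\ne d\omega/2\pi$, the correlation at some lag $k\ge1$ is nonzero. The first Laguerre coefficient of $1\{z>\alpha\}$ is nonzero for every $\alpha>0$, so (T4) gives $\Cov(X_0,X_k)>0$. Split $2k$ consecutive frames into $k$ pairs at distance $k$. By Lemma \ref{lem:sing} and (T1), for $t>0$,
\[
G(\alpha,t)\le G_{2k}(\alpha,t)\le-\tfrac12\ln\E e^{-t(X_0+X_k)}<G_1(\alpha,t).
\]
The function $G_1$ is the exponent for independent frames. At $t=\delta\alpha$, the third expression is continuous in $\alpha$ and vanishes as $\alpha\to0$ or $\alpha\to\infty$. It therefore attains its supremum, and the inequality between the suprema is strict. \hfill$\square$

As an illustration, suppose that the Doppler spectrum has a positive density on $[-f_D,f_D]$ Hz and vanishes elsewhere, with $f_DT<1/2$. Then $W=2f_DT$. For $f_D=25$ Hz and $T=2$ ms, part (c) shows that the independent-frame model underestimates the minimum bit energy by $10$ dB in the limit of strict QoS constraints.

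\section{Energy Efficiency in the Low-Power Regime}\label{sec:lp}

We now fix $B$ and let $\Pb\to0$. Define
\[
p_{\rm e}(\alpha)=\sup\Big\{b\in\mathbb R:\ \limsup_{n\to\infty}\frac1n\ln P\{S_n(\alpha)\le bn\}<0\Big\}.
\]
This is the largest fraction of ON frames that is guaranteed up to an exponentially small probability.

\begin{Thm}\label{th:lp}
For every stationary fading process and every $\theta>0$, the bit energy is nondecreasing in $\Pb$, and
\[
\Ebmin=\frac{\ln2}{\sup_{\alpha>0}\alpha\,p_{\rm e}(\alpha)}\in(0,\infty].
\]
In particular, the minimum is the same for all $\theta>0$.
\end{Thm}

\emph{Proof:} For each $\alpha$, the function $\tsnr\mapsto G(\alpha,\beta\ln(1+\alpha\tsnr))$ is concave and vanishes at zero. Its ratio to $\delta=\beta\tsnr$ therefore increases, as $\tsnr$ decreases, to $\alpha\kappa(\alpha)$, where $\kappa(\alpha)=\lim_{t\downarrow0}G(\alpha,t)/t$. Hence $\Phi/\delta$ increases to $\sup_\alpha\alpha\kappa(\alpha)$. It remains to show that $\kappa=p_{\rm e}$.

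If $b<\kappa(\alpha)$, choose $t>0$ with $G(\alpha,t)>tb$. The bound $P\{S_n\le bn\}\le e^{tbn}\E e^{-tS_n}$ shows that $p_{\rm e}(\alpha)\ge b$. Conversely, suppose that $P\{S_n\le bn\}\le e^{-cn}$ for some $c>0$ and all large $n$. Then $\E e^{-tS_n}\le e^{-cn}+e^{-tbn}$, so $G(\alpha,t)\ge\min(c,tb)$ and $\kappa(\alpha)\ge b$. \hfill$\square$

For independent frames, we obtain \cite[Thm.~3 and Cor.~1]{qiao} without their regularity assumptions and for every distribution.

\begin{Corr}
Let the frames be independent, let $\tau(\alpha)=P\{z_1\ge\alpha\}$, and let $\alpha_1$ be the smallest maximizer of $\alpha\tau(\alpha)$. Then
\[
\Ebmin=\frac{\ln2}{\alpha_1\tau(\alpha_1)},\qquad \mathcal S_0=\frac{2\tau(\alpha_1)}{1+\beta(1-\tau(\alpha_1))}.
\]
\end{Corr}

\emph{Proof:} The function $\alpha\tau(\alpha)$ is upper semicontinuous and vanishes at $0$ and $\infty$, so $\alpha_1$ exists. Replacing $P\{z_1>\alpha\}$ by its left limit $\tau(\alpha)$ does not change $\Phi$. By \eqref{eq:jensen}, for small $\tsnr$ we may restrict $\alpha$ to a compact subset of $(0,\infty)$. Then
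\[
\frac\Phi\delta=\sup_\alpha\Big[\alpha\tau(\alpha)-\frac{\tsnr}2\alpha^2\tau(\alpha)\big(1+\beta(1-\tau(\alpha))\big)\Big]+O(\tsnr^2).
\]
Consider thresholds that are optimal up to $o(\tsnr)$. By upper semicontinuity, every convergent subsequence of them tends to a maximizer of $\alpha\tau(\alpha)$, and $\tau$ converges along it to its value there. Among the maximizers, the term proportional to $\tsnr$ is smallest in magnitude at $\alpha_1$. Hence $\alpha_1$ is optimal up to $o(\tsnr)$, and both formulas follow. \hfill$\square$

We can now state the main result.

\begin{Thm}\label{th:lpg}
Consider the Gaussian model with an arbitrary spectral measure, and let $\theta>0$. If $\gamma=0$, then $\R_E=0$ at every $\tsnr$. If $\gamma>0$, then in the low-power regime
\begin{equation}\label{eq:main}
\Ebmin=\frac{\ln2}{\gamma\sta p},\qquad \mathcal S_0=\frac{2p}{1+\beta pV},
\end{equation}
with $V$ given by \eqref{eq:V}. The slope is positive if and only if $f\in L^2$. If $f\notin L^2$, then as $\R_E\to0$,
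\begin{equation}\label{eq:law}
\frac{E_b}{N_0}\Big/\Ebmin-1\sim1-\frac{I(y)}{y},\qquad y=\frac{\theta TB\,\R_E}{m}.
\end{equation}
\end{Thm}

\emph{Proof:} Lemma \ref{lem:sing} settles the case $\gamma=0$ and reduces the rest to $\gamma=1$. Here $\delta=\beta\tsnr\to0$, and $x=\sta p\delta/m$ as before.

For $a<\sta$, \eqref{eq:jensen} gives $F_a(\delta)\le(1-c)mx$ for some $c>0$. By \eqref{eq:sandwich} and \eqref{eq:both}, for small $\tsnr$,
\[
G\big(\sta,\delta\sta\ell(\sta\tsnr)\big)\le\Phi\le F\big(\delta\ell(a\tsnr)\big).
\]
Apply \eqref{eq:both} to both sides. Use $\Delta(x')\sim\Delta(x)$ for $x'\sim x$, and let $a\uparrow\sta$. This gives
\[
\Phi=mx\Big[1-(1+o(1))\Big(\frac{\sta\tsnr}2+\Delta(x)\Big)\Big].
\]
By \eqref{eq:phi} and the monotonicity in Theorem \ref{th:lp}, the minimum is $\ln2/(\sta p)$. Moreover, $\R_E\ln2\sim\sta p\,\tsnr$, so that $x\sim y$. Therefore
\[
\frac{E_b}{N_0}\Big/\Ebmin-1\sim\frac{\R_E\ln2}{2p}+\Delta(y).
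\]
If $f\in L^2$, then $\Delta(y)=\frac12\beta V\R_E\ln2$, and the slope follows. If $f\notin L^2$, then $\Delta(y)/\R_E\to\infty$. This gives $\mathcal S_0=0$ and \eqref{eq:law}. \hfill$\square$

\emph{Remark:} Without a QoS constraint, the minimum bit energy is $\ln2/(\sta p)$ \cite{qiao}. An arbitrarily weak constraint thus costs $10\log_{10}(1/\gamma)$ dB. The equality of the constrained and unconstrained minima, proved in \cite{qiao} for independent frames, holds exactly when the spectrum is absolutely continuous. Ergodicity is not enough. A singular spectrum without atoms gives an ergodic Rayleigh channel whose effective capacity is zero.

\emph{Remark:} The function $1-I(y)/y$ also appears as the capacity per unit energy of the peak-limited noncoherent Rayleigh channel, found by Sethuraman and Hajek \cite{sh}.

\emph{Remark:} Suppose that $z_k$ is any measurable function of $h_k$, where $h$ has an absolutely continuous spectrum with density at most $q$. This includes Rician and lognormal fading. Then (T3) and Hoeffding's lemma give $G(\alpha,t)\ge tP\{z_1>\alpha\}-qt^2/8$. Hence $p_{\rm e}(\alpha)=P\{z_1>\alpha\}$, and the minimum in Theorem \ref{th:lp} is that of independent frames.

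The standard model of isotropic scattering \cite{clarke} falls in the case $f\notin L^2$.

\begin{Corr}
For Clarke's spectrum with maximum Doppler shift $f_D$ and $0<f_DT<1/2$, the wideband slope in the low-power regime is zero for every $\theta>0$, and
\[
\frac{E_b}{N_0}=\frac{\ln2}{\sta p}\Big[1+(1+o(1))\frac{\theta B}{\pi^2mf_D}\,\R_E\ln\frac1{\R_E}\Big].
\]
\end{Corr}

\emph{Proof:} Here $\gamma=1$ and $f(\omega)=2(\omega_D^2-\omega^2)^{-1/2}$ for $|\omega|<\omega_D=2\pi f_DT$, so $f\notin L^2$. Put $b=2y/\omega_D$ and $\omega=\omega_D\sin\phi$. Then
\[
y-I(y)=\frac{\omega_D}{\pi}\int_0^{\pi/2}\Big[\frac b{\cos\phi}-\ln\Big(1+\frac b{\cos\phi}\Big)\Big]\cos\phi\,d\phi.
\]
The range $\cos\phi\le b$ contributes $O(b^2)$. On the remaining range, the integrand is $b^2/(2\cos\phi)+O(b^3/\cos^2\phi)$, whose integral is $\frac12b^2\ln(1/b)+O(b^2)$. Thus $1-I(y)/y\sim y\ln(1/y)/(\pi^2f_DT)$, and \eqref{eq:law} applies. \hfill$\square$

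For a numerical comparison, take $m=1$ and the values $T=2$ ms, $B=10^5$ Hz and $\theta=0.01$ used in \cite{qiao}. Independent frames give $2.75$ dB and $\mathcal S_0=0.2605$. Now let the fading be Gauss--Markov with $\rho_k=0.9^{|k|}$. The first weights in \eqref{eq:V} are $1$, $1/4$ and $1/36$, and all the weights sum to $e-1$. Evaluating three terms and bounding the rest gives $11.2<V<12$. The minimum bit energy is unchanged, but $0.053<\mathcal S_0<0.058$. If half of the fading power is moved into spectral lines, the minimum rises to $5.76$ dB.

\section{Conclusion}\label{sec:conc}

We have characterized the minimum bit energy of fixed-rate transmission under QoS constraints for all stationary fading processes, in both the wideband and low-power regimes. For zero-mean Gaussian fading, we have determined the low-power tradeoff up to its first correction term with no condition on the spectrum. The minimum depends on the absolutely continuous fraction of the fading power, and the slope is positive exactly when the spectral density is square integrable.

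Three questions are not settled here. In the wideband regime at intermediate $\delta$, $F(\delta)$ is given as a limit with bounds and not in closed form. We do not know whether the exceptional values of $\delta$ in Theorem \ref{th:wb} can occur for Gaussian fading. Finally, a line-of-sight component combined with an unbounded spectrum is covered only by Theorems \ref{th:wb} and \ref{th:lp}, because (T1) requires zero mean.

\appendix

\subsection{Proof of Lemma \ref{lem:sing}}\label{app:sing}

By (T1) and stationarity, $nG_n$ is subadditive in $n$. This proves the first claim.

Write $h=u+v$, where $u$ and $v$ are independent, $u$ has spectral density $\gamma f$, and $v$ has spectral measure $\mu_s$. Let $G^u$ be the exponent for $u$. Conditioning on $v$ and using Anderson's inequality gives $G\ge G^u$.

For the reverse bound, let $0<\alpha'<\alpha$ and $c=(\sqrt\alpha-\sqrt{\alpha'})^2$. The triangle inequality gives
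\[
1\{\|h_k\|^2>\alpha\}\le1\{\|u_k\|^2>\alpha'\}+\|v_k\|^2/c.
\]
By (T2), $\E e^{-(t/c)\sum\|v_k\|^2}=e^{o(n)}$. Hence $G(\alpha,t)\le G^u(\alpha',t)$.

Next, let $Y$ be a centered Gaussian vector in $\mathbb R^{2mn}$ and let $b\ge1$. On the support of $Y$, the density of $bY$ is at least $b^{-2mn}$ times that of $Y$. Applying this scaling bound, which is also used in \cite{ffm}, with $b^2=\alpha/\alpha'$ gives
\[
G^u(\alpha',t)\le G^u(\alpha,t)+m\ln(\alpha/\alpha').
\]
Letting $\alpha'\uparrow\alpha$ shows that $G=G^u$. If $\gamma=0$, then $u=0$. Otherwise $u/\sqrt\gamma$ has spectral density $f$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:small} when $f\notin L^2$}\label{app:notL2}

Fix $M\ge1$. Write $h=u+v$, where $u$ and $v$ are independent with spectral densities $\min(f,M)$ and $(f-M)_+$. Let $s=\int\min(f,M)$. Take $M$ so large that $\sta/s\le m+1$, which is possible by \eqref{eq:astar}.

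The noncentral chi-square law is a Poisson mixture of Gamma laws, so
\[
\psi(y):=P\big\{z_k>\sta\,\big|\,\|v_k\|^2=y\big\}=\sum_{j\ge0}\pi_j(y/s)P_{m+j}(\sta/s).
\]
Since $P_{i+1}-P_i=\pi_i$, differentiation gives
\[
\psi'(y)=\frac1s\sum_{j\ge0}\pi_j(y/s)\,\pi_{m+j}(\sta/s).
\]
The sequence $\pi_i(\sta/s)$ is nonincreasing for $i\ge m$. Therefore
\[
0\le\psi'\le\lambda_M:=\pi_m(\sta/s)/s,
\]
and $\lambda_M\to p/m$ as $M\to\infty$, by \eqref{eq:astar}.

Condition on $v$, and apply (T3) to $u$ with $q=M/s$. Hoeffding's lemma then gives
\begin{equation}\label{eq:hoeff}
\E e^{-tS_n(\sta)}\le e^{nqt^2/8}\,\E e^{-t\sum\psi(\|v_k\|^2)}.
\end{equation}
Both $\psi(y)$ and $\lambda_My-\psi(y)$ are nondecreasing, and $\E\psi(\|v_k\|^2)=p$. By (T1) and then Jensen's inequality,
\begin{align*}
\E e^{-t\lambda_M\sum\|v_k\|^2}
&\ge\E e^{-t\sum\psi(\|v_k\|^2)}\;\E e^{-t\sum[\lambda_M\|v_k\|^2-\psi(\|v_k\|^2)]}\\
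&\ge\E e^{-t\sum\psi(\|v_k\|^2)}\;e^{-nt[m\lambda_M(1-s)-p]}.
\end{align*}
Combine this with \eqref{eq:hoeff} and (T2). Since $a-\ln(1+a)$ is increasing for $a\ge0$, we obtain
\begin{align*}
pt-G(\sta,t)&\le\frac{qt^2}8+m\int\Big[t\lambda_M(f-M)_+-\ln\big(1+t\lambda_M(f-M)_+\big)\Big]\\
&\le\frac{qt^2}8+mt\lambda_M\Delta(t\lambda_M).
\end{align*}
Divide by $pt\Delta(pt/m)$ and let $t\to0$. The first term tends to zero, because $\Delta(x)/x\to\infty$. By the monotonicity properties of $\Delta$, the second is at most $\max\{1,(m\lambda_M/p)^2\}$. Letting $M\to\infty$ completes the proof. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:small} when $f\in L^2$}\label{app:L2}

We need an exponential bound that involves the exact variance. For concave $\Psi$, tail bounds of this type are due to Paouris and Valettas \cite{pv}. Chen \cite{chen} applied the representation used below to moment generating functions of convex functionals.

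\begin{Lem}\label{lem:bd}
Let $\xi$ be a standard Gaussian vector. Let $\Psi$ be a bounded $C^2$ function with bounded first and second derivatives, and suppose that $\nabla^2\Psi\le b\Id$. For $t>0$ with $tb<1$,
\[
\ln\E e^{t\Psi(\xi)}\le t\,\E\Psi(\xi)+\frac{t^2\Var\Psi(\xi)}{2(1-tb)}.
\]
\end{Lem}

\emph{Proof:} Boundedness of $\Psi$ forces $b\ge0$. Let $\mathsf B$ be a standard Brownian motion with filtration $\mathcal F_s$. The Bou\'e--Dupuis formula \cite{bd} states that
\[
\ln\E e^{t\Psi(\mathsf B_1)}=\sup_a\E\Big[t\Psi\Big(\mathsf B_1+\int_0^1a_s\,ds\Big)-\frac12\int_0^1|a_s|^2ds\Big],
\]
where the supremum is over progressively measurable, square-integrable processes $a$. Put $y^2=\E\int_0^1|a_s|^2ds$ and $H_s=\E[\nabla\Psi(\mathsf B_1)|\mathcal F_s]$. The Clark--Ocone formula gives $\E\int_0^1|H_s|^2ds=\Var\Psi$. By Taylor's theorem, the adaptedness of $a$, and the Cauchy--Schwarz inequality,
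\begin{align*}
\E\Psi\Big(\mathsf B_1+\int_0^1a_s\,ds\Big)&\le\E\Psi+\E\int_0^1H_s\cdot a_s\,ds+\frac{by^2}2\\
&\le\E\Psi+y\sqrt{\Var\Psi}+\frac{by^2}2.
\end{align*}
Insert this in the formula and maximize over $y$. \hfill$\square$

To prove Lemma \ref{lem:small}, we must show that
\begin{equation}\label{eq:goal}
\limsup_{t\to0}\frac{pt-G(\sta,t)}{t^2}\le\frac{p^2V}2.
\end{equation}
Fix $\eta\in(0,1)$ and a small $\varepsilon>0$. Let $M=\varepsilon/t$, where $t$ is small enough that $M\ge1$.

\emph{Step 1: Truncation.} Let $h'$ have spectral density $\min(f,M)$ and power $s$ per branch. Define $X'_k$ and $S'_n$ from $h'$ with threshold $\sta$. The process $h$ is distributed as $h'$ plus an independent process. Hence Anderson's inequality gives $\E e^{-tS_n}\le\E e^{-tS_n'}$. Moreover,
\[
1-s\le\frac1M\int f^21\{f>M\}=o(t).
\]
Therefore $p_t:=\E X_k'=P_m(\sta/s)=p-o(t)$.

Let $\sigma_t^2=\sum_k\Cov(X_0',X_k')$. The correlation coefficients $\rho'_k$ of $h'$ converge to $\rho_k$ in $\ell^2$ as $t\to0$. Each covariance therefore converges, and by (T4) it lies between $0$ and $|\rho_k'|^2$. Consequently $\sigma_t^2\to p^2V$, and $\Var S_n'\le n\sigma_t^2$ for every $n$.

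\emph{Step 2: Smoothing.} Let $s_0=\int\min(f,1)$ and $q=1/s_0$. Write $h'=u+v$, where $u$ and $v$ are independent and $u$ has spectral density $\eta\min(f,1)$. Put
\[
g(y)=P\{\|u_1+y\|^2>\sta\},\qquad y\in\mathbb C^m.
\]
This function is smooth, depends only on $\|y\|$, and does not depend on $t$. Its first and second derivatives are bounded.

Condition on $v$ and apply (T3) to $u$. Since $e^a\le1+a+a^2$ for $|a|\le1$, a Bernoulli variable $X$ with mean $g$ satisfies
\[
q^{-1}\ln\E e^{-qtX}\le-tg+qt^2g(1-g)\qquad\text{for } qt\le1.
\]
Hence $\E e^{-tS_n'}\le\E e^{t\Psi}$, where
\[
\Psi=\sum_{k\le n}\big[-g(v_k)+qt\,g(v_k)(1-g(v_k))\big].
\]

\emph{Step 3: Mean and variance.} We have $\E\Psi=n(-p_t+qt\,e_t)$, where $e_t=\E[g(v_1)(1-g(v_1))]$. As $t\to0$, $e_t$ converges to a limit $e(\eta)$. This limit is half the probability that $1\{\|h_1\|^2>\sta\}$ changes when an independent Gaussian component of $h_1$, of power $\eta s_0$ per branch, is resampled. Since $\|h_1\|^2$ has no atoms, $e(\eta)\to0$ as $\eta\to0$.

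Next, $\sum_kg(v_k)=\E[S_n'|v]$ has variance at most $n\sigma_t^2$. The process $v$ has power at least $(1-\eta)s_0$ and spectral density at most $f$. By (T4), the variance of $\sum_kg(v_k)(1-g(v_k))$ is at most $n\int f^2/((1-\eta)s_0)^2$. Thus
\[
\Var\Psi\le n\big(\sigma_t+O(t)\big)^2,
\]
uniformly in $n$.

\emph{Step 4: Conclusion.} The spectral density of $v$ is at most $M$. We can therefore write $(v_1,\dots,v_n)=A\xi$, with $\xi$ a standard real Gaussian vector and $\|A\|^2\le M$. As a function of $\xi$, $\Psi$ has Hessian at most $C_\eta M\Id$, where $C_\eta$ does not depend on $n$, $t$ or $\varepsilon$. For $C_\eta\varepsilon<1$, Lemma \ref{lem:bd} gives
\[
pt-G(\sta,t)\le t(p-p_t)+qt^2e_t+\frac{t^2(\sigma_t+O(t))^2}{2(1-C_\eta\varepsilon)}.
\]
The left side of \eqref{eq:goal} is therefore at most $q\,e(\eta)+p^2V/(2(1-C_\eta\varepsilon))$. Let $\varepsilon\to0$, and then $\eta\to0$. \hfill$\square$

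\subsection{The Example in Theorem \ref{th:wb}}\label{app:example}

For $j=1,2$, take independent gains with tail function $\tau_j(\alpha)=P\{z>\alpha\}$. Hold each gain for $j$ frames, with a uniformly random offset. This is a stationary process with exponent
\[
G^{(j)}(\alpha,t)=-\frac1j\ln\big(1-\tau_j(\alpha)(1-e^{-jt})\big).
\]
Choosing one of the two processes by a fair coin gives a stationary, nonergodic process with $G=\min(G^{(1)},G^{(2)})$.

For a small $c>0$, let $c_1(y)=cy$ and $c_2(y)=-cy(2+\sin\ln y)$, with $c_2(0)=0$. The function $c_1$ is increasing and $c_2$ is decreasing. Define $\tau_j$ on $[1,1+c)$ by the equation $G^{(j)}(1+y,1+y)=\frac12+c_j(y)$, that is,
\[
\tau_j(1+y)=\frac{1-e^{-j/2-jc_j(y)}}{1-e^{-j(1+y)}}.
\]
Set $\tau_j=\tau_j(1)$ on $[0,1]$ and $\tau_j=0$ on $[1+c,\infty)$. Since $|c_j'|\le4c$, these are valid tail functions when $c$ is small.

Take $\delta=1$, so that $F(1)=\frac12$. Thresholds below $1$ are no better than $\alpha=1$. For $\alpha=1+y$, we have
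\[
G^{(j)}\big(\alpha,\alpha\ell(\alpha\tsnr)\big)=\tfrac12+c_j(y)-b_j\tsnr+O(y\,\tsnr+\tsnr^2),
\]
where $b_j=1/(2e^{j/2}+2)$, so that $b_1>b_2$. Since $c_2(y)\le-cy$, only $y=O(\tsnr)$ matters. The minimum over $j$ of $c_j(y)-b_j\tsnr$ is largest when $cy(3+\sin\ln y)=(b_1-b_2)\tsnr$. With this $y$,
\[
\frac{F(1)-\Phi}{\tsnr}=b_1-\frac{b_1-b_2}{3+\sin\ln y}+O(\tsnr).
\]
As $\tsnr\to0$, $y$ tends continuously to zero, and the right side oscillates between two distinct positive values. The slope therefore does not exist. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{verdu} S. Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.

\bibitem{wu} D. Wu and R. Negi, ``Effective capacity: A wireless link model for support of quality of service,'' \emph{IEEE Trans. Wireless Commun.}, vol. 2, 2003.

\bibitem{gursoy} M. C. Gursoy, D. Qiao, and S. Velipasalar, ``Analysis of energy efficiency in fading channels under QoS constraints,'' arXiv:0812.1553.

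\bibitem{qiao} D. Qiao, M. C. Gursoy, and S. Velipasalar, ``The impact of QoS constraints on the energy efficiency of fixed-rate wireless transmissions,'' arXiv:0812.1778.

\bibitem{qiao2} D. Qiao, M. C. Gursoy, and S. Velipasalar, ``Energy efficiency in the low-SNR regime under queueing constraints and channel uncertainty,'' arXiv:0906.3889.

\bibitem{li} Y. Li, G. Ozcan, M. C. Gursoy, and S. Velipasalar, ``Energy efficiency of hybrid-ARQ under statistical queuing constraints,'' arXiv:1510.02405.

\bibitem{liu} L. Liu, P. Parag, J. Tang, W.-Y. Chen, and J.-F. Chamberland, ``Resource allocation and quality of service evaluation for wireless communication systems using fluid models,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{soret} B. Soret, M. C. Aguayo-Torres, and J. T. Entrambasaguas, ``Capacity with explicit delay guarantees for generic sources over correlated Rayleigh channel,'' \emph{IEEE Trans. Wireless Commun.}, vol. 9, 2010.

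\bibitem{ozmen} M. Ozmen and M. C. Gursoy, ``Wireless throughput and energy efficiency with random arrivals and statistical queueing constraints,'' arXiv:1509.04211.

\bibitem{dv} M. D. Donsker and S. R. S. Varadhan, ``Large deviations for stationary Gaussian processes,'' \emph{Commun. Math. Phys.}, vol. 97, 1985.

\bibitem{dgw} H. Djellout, A. Guillin, and L. Wu, ``Moderate deviations for non-linear functionals and empirical spectral density of moving average processes,'' arXiv:math/0405521.

\bibitem{ffm} N. D. Feldheim, O. N. Feldheim, and S. Mukherjee, ``Persistence and ball exponents for Gaussian stationary processes,'' arXiv:2112.04820.

\bibitem{royen} T. Royen, ``A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions,'' \emph{Far East J. Theor. Stat.}, vol. 48, 2014.

\bibitem{anderson} T. W. Anderson, ``The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities,'' \emph{Proc. Amer. Math. Soc.}, vol. 6, 1955.

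\bibitem{simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. Amer. Math. Soc., 2005.

\bibitem{cdp} W.-K. Chen, N. Dafnis, and G. Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol. 280, 2015; arXiv:1306.2410.

\bibitem{kibble} W. F. Kibble, ``A two-variate gamma type distribution,'' \emph{Sankhy\=a}, vol. 5, 1941.

\bibitem{sh} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.

\bibitem{clarke} R. H. Clarke, ``A statistical theory of mobile-radio reception,'' \emph{Bell Syst. Tech. J.}, vol. 47, 1968.

\bibitem{pv} G. Paouris and P. Valettas, ``A Gaussian small deviation inequality for convex functions,'' arXiv:1611.01723.

\bibitem{chen} W.-K. Chen, ``A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses,'' arXiv:2311.08351.

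\bibitem{bd} M. Bou\'e and P. Dupuis, ``A variational representation for certain functionals of Brownian motion,'' \emph{Ann. Probab.}, vol. 26, 1998.

\end{thebibliography}

\end{document}
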